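\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{prob}[lemma]{Problem}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\TA}{\mathcal{T}_{\mathbf{A}}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\diag}{\mathbf{diag}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mA}{\mathbf{A}}\newcommand{\mB}{\mathbf{B}}\newcommand{\mD}{\mathbf{D}}
\newcommand{\mG}{\mathbf{G}}\newcommand{\mH}{\mathbf{H}}\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}\newcommand{\mP}{\mathbf{P}}\newcommand{\mQ}{\mathbf{Q}}
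\newcommand{\mS}{\mathbf{S}}\newcommand{\mU}{\mathbf{U}}\newcommand{\mX}{\mathbf{X}}
\newcommand{\mZ}{\mathbf{Z}}

\title{Fewer Linear Systems for $p$-Norm Regression\\ via Centered Lewis Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jambulapati, Liu, and Sidford showed that for $\mA\in\R^{n\times d}$ and $p\ge2$, the problem $\min_x\|\mA x-b\|_p$ can be solved to high precision with $\Ot(\mathrm{poly}(p)\,d^{\frac{p-2}{3p-2}})$ linear systems in matrices $\mA^\top\mD\mA$ with $\mD$ positive and diagonal. We strengthen this theorem in two ways. First, we lower the count to $\Ot(p^{1/3}d^{\frac{p-2}{3p-2}})$. As a consequence, $\eps$-accurate $\ell_\infty$ regression takes $\Ot((d/\eps)^{1/3})$ solves, improving on $\Ot(d^{1/3}\eps^{-2/3})$. Second, for every $p$, the solves can be confined to polylogarithmically many distinct matrices in place of polynomially many. For fixed $p$ we do not lower the exponent of $d$ in the total number of solves.

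The first improvement comes from weights that satisfy a Lewis-type leverage bound and are also a near-optimal dual solution. The second comes from a single sketch that preconditions every Newton system in a run of an accelerated method.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study how many weighted least squares problems are needed for $\ell_p$ regression.

\begin{definition}[$\ell_p$ regression]
Let $\mA\in\R^{n\times d}$ have rank $d$, and let $b\in\R^n$, $p\in[2,\infty]$, and $\eps\in(0,1)$. A point $x\in\R^d$ is \emph{$\eps$-accurate} if
\[ \|\mA x-b\|_p\le(1+\eps)\min_{x'\in\R^d}\|\mA x'-b\|_p. \]
A method has \emph{high precision} if its cost is polynomial in $\log(1/\eps)$.
\end{definition}

One linear system suffices for $p=2$. Interior point methods use $\Ot(\sqrt n)$ systems for any $p$ \cite{NN94}, and $\Ot(\sqrt d)$ for $p=\infty$ \cite{LS19}. Starting with \cite{BCLL18,AKPS19}, a series of works went below these square-root bounds. Jambulapati, Liu, and Sidford \cite{JLS22} reached $\Ot(\mathrm{poly}(p)\,d^\theta)$ systems, where throughout this paper
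\[ \theta=\frac{p-2}{3p-2}<\frac13 . \]

This bound leaves two costs unaddressed. One is the factor $\mathrm{poly}(p)$, which decides how close to linear programming one can get while still beating interior point methods. Its counterpart for $p=\infty$ is the factor $\eps^{-2/3}$ in the best known bound $\Ot(d^{1/3}\eps^{-2/3})$. The other is that each iteration presents a new matrix, although solving with a matrix that has already been factored is often far cheaper. We reduce both costs by polynomial factors.

\subsection{Our Results}

A \emph{solve} is a linear system in $\mA^\top\mD\mA$ for a positive diagonal $\mD$, and $\TA\ge\nnz(\mA)$ bounds its cost. The notation $\Ot$ hides absolute constants and powers of $\log(np/\eps)$, but no other dependence on $p$. We write ``whp.'' for probability $1-n^{-C}$, with $C$ any constant. As in \cite{JLS22}, arithmetic and solves are exact. We also count as one operation the inversion of an explicit increasing function of one variable, namely \eqref{eq:ydef}. Bisection does this to any precision, and we do not track bit complexity.

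\begin{theorem}[High precision $\ell_p$ regression]\label{thm:main}
For every $p\in[2,\infty)$, an $\eps$-accurate solution to $\ell_p$ regression can be computed whp.\ with $\Ot\big(p^{1/3}d^{\frac{p-2}{3p-2}}\big)$ solves, in time $\Ot\big(p^{1/3}d^{\frac{p-2}{3p-2}}\cdot\TA\big)$.
\end{theorem}

The accelerated algorithm of \cite{JLS22} uses $\Ot(p^{8/3}d^\theta)$ solves each time it halves the error. The best dependence on $p$ that we know of for a high precision method below the square-root bound is linear, with $n$ in place of $d$ \cite{AS20,AKPS24}. Theorem~\ref{thm:main} is polynomially better than $\sqrt d$ whenever $p\le d^{1/2-\Omega(1)}$.

\begin{theorem}[Polylogarithmically many matrices]\label{thm:few}
For every $p\in[2,\infty)$, an $\eps$-accurate solution can be computed whp.\ with $\Ot\big(p^{1/3}d^{\frac{p-2}{3p-2}}\big)$ solves that involve only $\Ot(1)$ distinct matrices $\mD$. The remaining work is $\Ot(\nnz(\mA)+pd)$ per solve.
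\end{theorem}

This improves on \cite{JLS22} for every fixed $p>2$. Suppose that factoring $\mA^\top\mD\mA$ takes time $\mathcal F$, after which each solve takes time $\mathcal S\ge\nnz(\mA)$. Then the running time falls from $\Ot(d^\theta(\mathcal F+\mathcal S))$ to $\Ot(\mathcal F+d^\theta\mathcal S)$.

\begin{theorem}[Approximate $\ell_\infty$ regression]\label{thm:linf}
An $\eps$-accurate solution to $\ell_\infty$ regression can be computed whp.\ with $\Ot(d^{1/3}\eps^{-1/3})$ solves, in time $\Ot(d^{1/3}\eps^{-1/3}\cdot\TA)$.
\end{theorem}

The previous bound $\Ot(d^{1/3}\eps^{-2/3})$ beats $\sqrt d$ only for $\eps\gg d^{-1/4}$. Ours does so for $\eps\gg d^{-1/2}$, and at $\eps=d^{-1/4}$ it lowers the count from $d^{1/2}$ to $d^{5/12}$.

We stress what is not proved. For constant $p$ our total number of solves is still $\Ot(d^\theta)$. Whether that exponent can be lowered remains open.

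\subsection{Previous Work}

\paragraph{Regression:} The exponent $\theta$, with $n$ in place of $d$, is due to \cite{AKPS19}, and was recently matched by a reweighted least squares method \cite{ENV25a}. The closest work to ours is \cite{JLS22}, which replaced $n$ by $d$ by optimizing in the ellipsoid given by Lewis weights. Manoj and Patel \cite{MP26} extended this to block norms, with $p^{O(1)}d^\theta$ and $d^{1/3}\eps^{-2/3}$ solves up to logarithms. For $p=\infty$ the cube root originates in \cite{CKMST11,CMMP13}, and the rate $\eps^{-2/3}$ appears in \cite{EV19,CJJJLST20}. See also \cite{ENV25b}.

\paragraph{Acceleration:} Section~\ref{sec:accel} is a variant of ball acceleration \cite{CJJJLST20}, which builds on \cite{MS13}. Its damped steps are taken from \cite{CHJJS22}. The rate there is the known one. We give a full proof because Theorem~\ref{thm:few} needs control of the points at which Newton systems are solved.

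\paragraph{Weighted barriers and Lewis weights:} Weighting a barrier by leverage scores goes back to \cite{Vai96,LS19}. Averaging a fixed point iteration to bound leverage is the idea of \cite{CCLY19}, also used in \cite{JLS22}. We extend it to an iteration in which the primal point moves. Least squares weights serve as dual solutions in \cite{EV19,ENV25a}, and a homotopy in $p$ appears in \cite{AS20}.

\paragraph{Reusing matrices:} Inverse maintenance \cite{LS15,AKPS19,AJK24} amortizes changes of the matrix by updating an explicit inverse, whereas Theorem~\ref{thm:few} treats the solver as a black box. Closer to us, \cite{KOS26a} solves $\ell_2$-$\ell_1$ matrix games with $\Ot(\eps^{-2/3})$ matrix-vector products, and \cite{KOS26b} develops randomized solvers for regularized softmax Hessians in binary classification. Those results concern low precision in a fixed geometry. Section~\ref{sec:precond} is in the same spirit.

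\subsection{Our Approach}

Suppose that, in some Euclidean norm, the near-optimal points have diameter $R$ and the Hessian is stable on balls of radius $r$. Ball acceleration then needs about $T=(R/r)^{2/3}$ solves. For large $p$ the Lewis ellipsoid gives $R/r\approx p\sqrt d$ at best. We find a norm with $R/r\approx\sqrt{pd}$, by letting the weights depend on $b$ and on the current error $\delta$.

Write $z=\mA x-b$. Since $|z_i|^p$ is convex in $z_i^2$, near-optimal dual weights $y$ force the objective to grow quadratically in the norm of $\mA^\top\diag(y)\mA$. This gives $R\approx\sqrt\delta$. Dual weights may ignore some rows, however, and give no bound on $r$. We therefore also ask for slacks
\[ s_i\ge\frac\delta d\,a_i^\top(\mA^\top\diag(y)\mA)^{-1}a_i \]
such that adding $s_i$ to each $z_i^2$ raises the objective by only $O(\delta)$. A row with slack $s_i$ can be smoothed so that its curvature is stable on intervals of length about $\sqrt{s_i/p}$. Hence $r\approx\sqrt{\delta/(pd)}$.

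We call such a triple $(x,s,y)$ \emph{centered}. To halve $\delta$, we minimize a logarithmic number of barrier functions, each weighted by the leverage scores of the previous dual solution, and average the results. The old triple supplies the norm in which these problems are solved.

For Theorem~\ref{thm:few}, let $\mM$ be the matrix of the norm. At points of small error, the Hessian is at most $O(T^2)\mM$ plus a term of relative trace $O(T^3)$. Since Newton systems are regularized by $T^2\mM$, this term can be replaced by $\Ot(T)$ sampled rows. One Gaussian sketch, costing $\Ot(T)$ solves in $\mM$, approximates the Gram matrix of every set of that many rows.

\subsection{Paper Organization}

Section~\ref{sec:prelim} collects standard tools and Section~\ref{sec:accel} gives the accelerated method. Sections~\ref{sec:moderate} and~\ref{sec:large} apply it to moderate and large $p$, and the latter proves Theorems~\ref{thm:main} and~\ref{thm:few}. Appendix~\ref{sec:scalar} proves a scalar inequality and Appendix~\ref{sec:linf} proves Theorem~\ref{thm:linf}.

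\section{Preliminaries}\label{sec:prelim}

\subsection{General Notation}

The rows of $\mA$ are $a_i^\top$, and $z(x)=\mA x-b$. We assume that $n\ge3$, that no row is zero (such rows can be deleted), and that $b$ is not in the range of $\mA$ (otherwise least squares is exact). Logarithms are natural, $t_+=\max\{t,0\}$, and powers of vectors are entrywise. We write $\mX\approx_C\mX'$ if $C^{-1}\mX'\preceq\mX\preceq C\mX'$. For $y\in\R^n_{>0}$ let
\[ \|x\|_y^2=\sum_iy_i(a_i^\top x)^2,\qquad \mu_i(y)=a_i^\top(\mA^\top\diag(y)\mA)^{-1}a_i. \]
Randomized tools are invoked with failure probability $(np/\eps)^{-C}$, so a union bound covers all their uses.

\subsection{Lewis Weights}

The \emph{leverage scores} $y_i\mu_i(y)$ sum to $d$. We also have
\begin{equation}\label{eq:mu}
1/\mu_i(y)=\min\{\|x\|_y^2:\ a_i^\top x=1\}.
\end{equation}
Thus $1/\mu_i$ is concave and nondecreasing in $y$, and $|a_i^\top x|\le\sqrt{\mu_i(y)}\,\|x\|_y$.

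\begin{lemma}[Leverage score estimates \cite{SS11}]\label{lem:lev}
With $\Ot(1)$ solves in $\mA^\top\diag(y)\mA$ one can whp.\ compute $\widehat w$ with $y_i\mu_i(y)\le\widehat w_i\le2y_i\mu_i(y)$ for all $i$.
\end{lemma}

\begin{lemma}[Lewis weight overestimates {\cite[Lemma 2.5]{JLS22}}]\label{lem:lewis}
For $p\ge2$, with $\Ot(1)$ solves one can whp.\ compute $w\in\R^n_{>0}$ with $\|w\|_1\le2d$ and $\mu_i(w^{1-2/p})\le w_i^{2/p}$ for all $i$.
\end{lemma}

\subsection{Sampling and Sketching}

\begin{lemma}[Matrix Chernoff \cite{Tro12}]\label{lem:chernoff}
Let $\mX=\mX_0+\sum_iv_iv_i^\top\in\R^{d\times d}$ with $\mX_0\succ0$. Keep each $v_iv_i^\top$ independently with probability $\pi_i\ge\min\{1,C\log(d/\rho)\,v_i^\top\mX^{-1}v_i\}$, for a large constant $C$, and divide it by $\pi_i$. With probability $1-\rho$, the sum of $\mX_0$ and the kept terms is $\approx_2\mX$.
\end{lemma}

\begin{lemma}[Subspace embedding; see \cite{Woo14}]\label{lem:gauss}
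Let $\mG\in\R^{n\times\nu}$ have independent $\mathcal N(0,1/\nu)$ entries, and fix a subspace of $\R^n$ of dimension at most $N$. If $\nu\ge C(N+\log(1/\rho))$, then with probability $1-\rho$ every $v$ in the subspace satisfies $\frac12\|v\|_2^2\le\|\mG^\top v\|_2^2\le2\|v\|_2^2$.
\end{lemma}

\section{Acceleration Algorithm for Stable Problems}\label{sec:accel}

Both of our regression algorithms reduce to the following problem.

\begin{prob}[Stable problem]\label{prob:stable}
We are given $C^2$ functions $\phi_i:\R\to\R$, vectors $m,\bar\mu\in\R^n_{>0}$, a point $x^0$, and scalars $T\ge2$ and $r>0$. Put
\[ F(x)=\sum_i\phi_i(z_i(x)),\quad \mM=\mA^\top\diag(m)\mA,\quad \lambda=T^2,\quad \Gamma=T^3r^2,\quad h_i=\phi_i''+\lambda m_i. \]
The task is to minimize $F$ under the following promises.
\begin{enumerate}
\item[(a)] $\phi_i''\ge m_i$ and $\bar\mu_i\ge\mu_i(m)$ for all $i$.
\item[(b)] $h_i(t')\le2h_i(t)$ whenever $|t-t'|\le r\sqrt{\bar\mu_i}$.
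\item[(c)] $F(x^0)-\min F\le\Gamma$.
\item[(d)] $\sum_i\bar\mu_i\big(\phi_i''(z_i(x^0))-\lambda m_i\big)_+\le T^3$.
\end{enumerate}
\end{prob}

Given an instance, $\|\cdot\|$ and $\|\cdot\|_*$ denote the norms of $\mM$ and $\mM^{-1}$. In this section $x^\star$ is the minimizer of $F$ and $\gap(x)=F(x)-F(x^\star)$. By (a), $F$ is $1$-strongly convex in $\|\cdot\|$. By (b) and \eqref{eq:mu}, for all $\lambda'\ge\lambda$,
\begin{equation}\label{eq:stable}
\nabla^2F(x')+\lambda'\mM\approx_2\nabla^2F(x)+\lambda'\mM\qquad\text{whenever }\|x-x'\|\le r.
\end{equation}
We will always have $T\le\mathrm{poly}(np/\eps)$, so $\Ot$ absorbs $\log T$.

\begin{lemma}\label{lem:solver}
Given an instance of Problem~\ref{prob:stable} and $\xi\in(0,1)$, we can find $x$ with $\gap(x)\le\xi\Gamma$ and $\|\nabla F(x)\|_*^2\le\xi\Gamma$ using $\Ot(T\log(2/\xi))$ solves and $\Ot(\nnz(\mA))$ further time per solve. Alternatively, whp.\ the same holds with every solve in the one matrix $\mM$ and $\Ot(\nnz(\mA)+T^3)$ further time per solve.
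\end{lemma}

The algorithm repeats the following epoch, starting from $x^0$. The routine \textsc{LocalStep} is given in Lemma~\ref{lem:local}.

\begin{algorithm}[\textsc{Epoch}$(x)$, for $\gap(x)\le\Gamma$]\label{alg:epoch}
Set $v\gets x$ and $\alpha\gets1$. While $\alpha<4$, do the following. Then return $x$.
\begin{enumerate}
\item $q\gets(\alpha x+v/T)/(\alpha+1/T)$.
\item If $F(q)>F(x)+\Gamma$, set $\tilde x\gets q$. Otherwise set $\tilde x\gets\textsc{LocalStep}(q)$.
\item Let $g=\nabla F(\tilde x)$, let $x^+$ be whichever of $x,\tilde x$ has the smaller value of $F$, and let $c=F(\tilde x)+\ip{g}{q-\tilde x}-F(x^+)$.
\item If $c\ge\|g\|_*^2/(2\lambda)$, set $\gamma\gets1$ (a \emph{full} step). Otherwise set $\gamma\gets\lambda c/\|g\|_*^2$ (a \emph{damped} step).
\item $x\gets x^+$,\quad $v\gets v-(\gamma/T)\mM^{-1}g$,\quad $\alpha\gets\alpha+\gamma/T$.
\end{enumerate}
\end{algorithm}

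\subsection{Curvature bounds}

Curvature far above $\lambda\mM$ must be paid for in function value.

\begin{lemma}[Excess curvature]\label{lem:excess}
For $x\in\R^d$ let $\chi_i=(h_i(z_i(x))-8\lambda m_i)_+$. Then
\begin{align}
\textstyle\sum_i\bar\mu_i\chi_i&\le12T^3+4\,\gap(x)/r^2,\label{eq:trace}\\
\nabla^2F(x)+\lambda\mM&\preceq\big(16T^3+4\,\gap(x)/r^2\big)\mM,\label{eq:hess}\\
r\|\nabla F(x)\|_*&\le16\Gamma+5\,\gap(x).\label{eq:grad}
\end{align}
\end{lemma}
\begin{proof}
Fix $i$. Let $\omega=r\sqrt{\bar\mu_i}$, $t^\star=z_i(x^\star)$, and $B_i(t)=\int_{t^\star}^t\phi_i''(u)(t-u)\,du$. This is the Bregman divergence of $\phi_i$, so $\nabla F(x^\star)=0$ gives $\sum_iB_i(z_i(x))=\gap(x)$. We claim that for all $t$,
\begin{equation}\label{eq:twosided}
h_i(t)\le2h_i(t^\star)+4B_i(t)/\omega^2,\qquad h_i(t^\star)\le2h_i(t)+4B_i(t)/\omega^2.
\end{equation}
If $|t-t^\star|\le\omega$, this follows from (b). Otherwise let $t'\in\{t,t^\star\}$ and restrict the integral to the subinterval of length $\omega$ ending at $t'$. There $\phi_i''\ge h_i(t')/2-\lambda m_i$, and $|t-u|$ integrates to at least $\omega^2/2$. So $h_i(t')\le2\lambda m_i+4B_i(t)/\omega^2$, and \eqref{eq:twosided} follows because $h_i\ge\lambda m_i$ everywhere.

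Use the first inequality of \eqref{eq:twosided} at $z_i(x)$ and the second at $t^0=z_i(x^0)$. Since $h_i(t^0)\le2\lambda m_i+(\phi_i''(t^0)-\lambda m_i)_+$, we get
\[ \bar\mu_i\chi_i\le4\bar\mu_i(\phi_i''(t^0)-\lambda m_i)_++\big(8B_i(t^0)+4B_i(z_i(x))\big)/r^2. \]
Summing and using (c) and (d) proves \eqref{eq:trace}. Then \eqref{eq:hess} follows from $a_ia_i^\top\preceq\bar\mu_i\mM$ and $8\lambda\le4T^3$. Finally, move a distance $r$ from $x$ in the direction $-\mM^{-1}\nabla F(x)$. By \eqref{eq:stable} and \eqref{eq:hess}, $F(x^\star)\le F(x)-r\|\nabla F(x)\|_*+16\Gamma+4\,\gap(x)$, which is \eqref{eq:grad}.
\end{proof}

\subsection{Preconditioning with one matrix}\label{sec:precond}

For $\gap(q)\le2\Gamma$ and $\lambda'\ge\lambda$, let $\mH=\nabla^2F(q)+\lambda'\mM$. By \eqref{eq:hess},
\begin{equation}\label{eq:cond}
\lambda'\mM\preceq\mH\preceq25T\lambda'\mM.
\end{equation}
We need to apply a symmetric $\mP\approx_{O(1)}\mH^{-1}$. Since $\mH$ has the form $\mA^\top\mD\mA$, one solve applies $\mP=\mH^{-1}$. This gives the first version of Lemma~\ref{lem:solver}. The second version uses the next lemma.

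\begin{lemma}[Preconditioner]\label{lem:precond}
After a one-time setup with $\Ot(T)$ solves in $\mM$ and $\Ot(T\,\nnz(\mA))$ time, the following holds whp. For any adaptively chosen $q$ and $\lambda'$ as above, a symmetric $\mP\approx_{O(1)}\mH^{-1}$ can be built and applied with $O(\log T)$ solves in $\mM$ and $\Ot(\nnz(\mA)+T^3)$ time.
\end{lemma}
\begin{proof}
Let $\chi$ be as in Lemma~\ref{lem:excess} at $q$. Comparing rows shows $\mH\approx_8\mX$, where $\mX=\lambda'\mM+\sum_i\chi_ia_ia_i^\top$. We have $\chi_ia_i^\top\mX^{-1}a_i\le\bar\mu_i\chi_i/\lambda$, and by \eqref{eq:trace} these bounds sum to at most $20T$. Sample by these bounds in Lemma~\ref{lem:chernoff}, with fresh randomness. Whp.\ we obtain a matrix $\mB$ of at most $N=\Ot(T)$ rescaled rows of $\mA$ such that $\mQ=\lambda'\mM+\mB^\top\mB\approx_2\mX$.

In the setup, draw $\mG$ as in Lemma~\ref{lem:gauss} with $\nu=\Ot(N)$, and store $\mA\mZ$ for $\mZ=\mM^{-1}\mA^\top\diag(m)^{1/2}\mG$. For each submatrix $\mA_I$ of at most $N$ rows, apply Lemma~\ref{lem:gauss} to the range of $\diag(m)^{1/2}\mA\mM^{-1}\mA_I^\top$. A union bound over at most $(n+1)^N$ choices shows that whp.\ $\mA_I\mZ\mZ^\top\mA_I^\top\approx_2\mA_I\mM^{-1}\mA_I^\top$ for all $I$ at once. Hence, however $\mB$ was chosen,
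\[ \widetilde\mS:=\lambda'\mI+(\mB\mZ)(\mB\mZ)^\top\ \approx_2\ \mS:=\lambda'\mI+\mB\mM^{-1}\mB^\top. \]
We form and invert $\widetilde\mS$ from the stored rows in $\Ot(T^3)$ time. The eigenvalues of $\frac12\widetilde\mS^{-1}\mS$ lie in $[\frac14,1]$. Thus $\mU=\frac12\sum_{j<J}(\mI-\frac12\widetilde\mS^{-1}\mS)^j\widetilde\mS^{-1}$ is symmetric and satisfies $(1-(3/4)^J)\mS^{-1}\preceq\mU\preceq\mS^{-1}$. Define
\[ \mP=\big(\mM^{-1}-\mM^{-1}\mB^\top\mU\mB\mM^{-1}\big)/\lambda', \]
which takes $O(J)$ solves in $\mM$ to apply. By the Woodbury identity, replacing $\mU$ by $\mS^{-1}$ here gives $\mQ^{-1}$. Also $\mM^{-1}\mB^\top\mS^{-1}\mB\mM^{-1}\preceq\mM^{-1}$. Therefore
\[ \mQ^{-1}\preceq\mP\preceq\mQ^{-1}+(3/4)^J(\lambda'\mM)^{-1}. \]
By \eqref{eq:cond}, $\mQ\preceq O(T)\lambda'\mM$, so $J=O(\log T)$ gives $\mP\approx_2\mQ^{-1}$.
\end{proof}

\subsection{Local steps}

\begin{lemma}[\textsc{LocalStep}]\label{lem:local}
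Let $\gap(q)\le2\Gamma$. With $O(\log^2T)$ gradient evaluations, solves in $\mM$, and preconditioner applications, we can find $\tilde x$ such that $g=\nabla F(\tilde x)$ satisfies
\[ \ip{g}{q-\tilde x}\ge\min\big\{\|g\|_*^2/(2\lambda),\ r\|g\|_*/26\big\}. \]
\end{lemma}
\begin{proof}
If $\nabla F(q)=0$, return $q$. Otherwise let $j\ge0$ be the least integer with $\|\nabla F(q)\|_*\le2^j\lambda r/4$. By \eqref{eq:grad}, $j=O(\log T)$. We run stages with $\lambda'=2^j\lambda,2^{j-1}\lambda,\dots,\lambda$. Each stage starts from the previous output, or from $q$ in the first stage. It runs gradient descent on $\Phi(x)=F(x)+\frac{\lambda'}2\|x-q\|^2$, preconditioned by $\mP$ and with a small constant step size, until
\begin{equation}\label{eq:ms}
\|\nabla\Phi(x)\|_*\le\tfrac{\lambda'}2\|x-q\|.
\end{equation}
We return $\tilde x=x$ as soon as a stage ends with $\lambda'=\lambda$ or $\|x-q\|\ge r/8$.

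\emph{Starting points.} Every stage starts at a point $x$ with
\begin{equation}\label{eq:start}
\|x-q\|\le r/8,\qquad\|\nabla\Phi(x)\|_*\le\min\{\lambda'r/4,\ 2\|\nabla F(q)\|_*\}.
\end{equation}
This is clear for the first stage. In a later stage, $x$ satisfies \eqref{eq:ms} for the parameter $2\lambda'$, so $\|\nabla\Phi(x)\|_*\le2\lambda'\|x-q\|$. The previous objective is $2\lambda'$-strongly convex and has gradient $\nabla F(q)$ at $q$, so $2\lambda'\|x-q\|\le\lambda'\|x-q\|+\|\nabla F(q)\|_*$. These two bounds give \eqref{eq:start}.

\emph{Length of a stage.} By \eqref{eq:start} and strong convexity, the sublevel set of $\Phi$ at the starting point lies within distance $5r/8$ of $q$. On the ball of radius $r$ about $q$ we have $\nabla^2\Phi\approx_{O(1)}\mP^{-1}$ by \eqref{eq:stable}. So the iterates stay in the sublevel set, and each step reduces $\Phi-\min\Phi$ by a constant factor. Let $x_\Phi$ be the minimizer. On the same ball $\lambda'\mM\preceq\nabla^2\Phi\preceq50T\lambda'\mM$ by \eqref{eq:cond}. Hence the starting gradient has norm at most $2\|\nabla\Phi(q)\|_*\le100T\lambda'\|x_\Phi-q\|$, and $O(\log T)$ steps give $\|\nabla\Phi(x)\|_*\le\frac{\lambda'}4\|x_\Phi-q\|$. At that point $\|x-q\|\ge\frac34\|x_\Phi-q\|$, so \eqref{eq:ms} holds.

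\emph{Output.} Squaring \eqref{eq:ms} gives
\[ \ip{g}{q-\tilde x}\ge\frac{\|g\|_*^2}{2\lambda'}+\frac38\lambda'\|\tilde x-q\|^2\ge\frac{\sqrt3}2\|g\|_*\|\tilde x-q\|. \]
Use the middle expression if $\lambda'=\lambda$, and the last if $\|\tilde x-q\|\ge r/8$.
\end{proof}

\subsection{Completing the analysis}

\begin{proof}[Proof of Lemma~\ref{lem:solver}]
In Algorithm~\ref{alg:epoch} the value $F(x)$ never increases, so $\gap(x)\le\Gamma$ throughout. Every iteration has
\begin{equation}\label{eq:credit}
c\ge\min\{\|g\|_*^2/(2\lambda),\ r\|g\|_*/26\}.
\end{equation}
Indeed, if \textsc{LocalStep} is called then $\gap(q)\le2\Gamma$ and $c\ge\ip g{q-\tilde x}$, so Lemma~\ref{lem:local} applies. Otherwise $c=F(q)-F(x)>\Gamma$ and $\gap(q)\le2c$, so \eqref{eq:grad} gives $r\|g\|_*\le26c$.

Consider the potential $\Pi=\alpha\,\gap(x)+\frac12\|v-x^\star\|^2$. Let $a=\gamma/T$, and let $L(\cdot)=F(\tilde x)+\ip g{\cdot-\tilde x}$, an affine lower bound on $F$. In one iteration $\Pi$ changes by at most
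\[ a\big(F(x^+)-F(x^\star)\big)-\alpha\big(F(x)-F(x^+)\big)+a\big(F(x^\star)-L(v)\big)+\tfrac{a^2}2\|g\|_*^2. \]
Since $L(q)=c+F(x^+)$, $\alpha\ge1$, and $c\ge0$,
\[ L(v)/T=(\alpha+1/T)L(q)-\alpha L(x)\ge c+F(x^+)/T-\alpha\big(F(x)-F(x^+)\big). \]
Multiply this by $\gamma\in[0,1]$ and substitute. The change in $\Pi$ is then at most $-\gamma c+\gamma^2\|g\|_*^2/(2\lambda)$. For a full step this is nonpositive. For a damped step it equals $-\lambda c^2/(2\|g\|_*^2)$, which is at most $-\Gamma/(1352T)$ by \eqref{eq:credit}.

By strong convexity, $\Pi$ starts at no more than twice the initial gap, and so at no more than $2\Gamma$. Hence there are $O(T)$ damped steps. There are at most $3T+1$ full steps. At the end $\alpha\ge4$, so the gap has been halved.

Finally, \eqref{eq:hess} gives $\nabla^2F\preceq20T^3\mM$ wherever $\gap\le\Gamma$. Thus $\|\nabla F(x)\|_*^2\le400T^6\|x-x^\star\|^2\le800T^6\gap(x)$, and $O(\log(T/\xi))$ epochs suffice.
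\end{proof}

\section{Algorithm for Moderate $p$}\label{sec:moderate}

When polynomial factors in $p$ are affordable, the Lewis ellipsoid used in \cite{JLS22} is good enough. We check that it yields stable problems, so that Lemma~\ref{lem:precond} applies.

\begin{lemma}\label{lem:moderate}
For $p\ge2$, computing an $\eps$-accurate solution reduces whp.\ to $\Ot(1)$ solves and $\Ot(p)$ stable problems with $T=5pd^\theta$ and $\xi=1/4$.
\end{lemma}

The following inequality is proved in Appendix~\ref{sec:scalar}.

\begin{lemma}\label{lem:scalar}
For $p\ge2$ and $s,t\in\R$, we have $|s|^p-|t|^p-p|t|^{p-2}t(s-t)\ge\frac14\max\{|s|,|t|\}^{p-2}(s-t)^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moderate}]
Let $f(x)=\|z(x)\|_p^p$, with minimizer $x^\star$. The least squares solution has value at most $n^{p/2}f(x^\star)$. So it suffices to show that one stable problem halves a known bound $\delta\ge f(x^0)-f(x^\star)$.

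Take $w$ from Lemma~\ref{lem:lewis} and put $z^0=z(x^0)$. Define
\[ \rho_i=(\delta w_i/d)^{1/p},\qquad m_i=\tfrac1{24}\big(|z^0_i|^{p-2}+\rho_i^{p-2}\big),\qquad\bar\mu_i=24d\rho_i^2/\delta,\qquad r^2=\delta/T^3, \]
and $\phi_i(t)=|t|^p+\frac{m_i}2(t-z_i^0)^2$. Promise (a) follows from Lemma~\ref{lem:lewis}, and (c) holds since $\Gamma=\delta$. Promise (d) holds since $\phi_i''(z_i^0)\le25p^2m_i\le\lambda m_i$.

For (b), let $|t-t'|\le\omega=r\sqrt{\bar\mu_i}$. If $|t|\ge2p\omega$, then $|t'|^{p-2}\le\ee^{1/2}|t|^{p-2}$ and we are done. Otherwise $|t'|\le3p\omega$. Using $(1-3\theta)(p-2)/2=2\theta$,
\[ p(p-1)|t'|^{p-2}\le p^2\big(216p^2d/T^3\big)^{\frac{p-2}2}\rho_i^{p-2}\le p^2d^{2\theta}\rho_i^{p-2}\le\lambda m_i, \]
so $h_i(t')\le m_i+2\lambda m_i\le2h_i(t)$.

Let $\Delta=\mA(x^\star-x^0)$. Sum Lemma~\ref{lem:scalar} over the rows, with $s=z_i^0$ and $t=z_i(x^\star)$. Since $\nabla f(x^\star)=0$, this gives $\sum_i|z_i^0|^{p-2}\Delta_i^2\le4\delta$ and $\|\Delta\|_p^p\le2^p\delta$. By H\"older's inequality, $\sum_i\rho_i^{p-2}\Delta_i^2\le(2\delta)^{1-2/p}\|\Delta\|_p^2\le8\delta$. Hence $\|x^\star-x^0\|^2\le\delta/2$. The output $x$ of Lemma~\ref{lem:solver} therefore has $f(x)\le F(x)\le F(x^\star)+\delta/4\le f(x^\star)+\delta/2$.
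\end{proof}

\section{Recentering Algorithm for Large $p$}\label{sec:large}

This section proves the following reduction, which completes our main results.

\begin{lemma}\label{lem:large}
For $p\ge4$, computing an $\eps$-accurate solution reduces whp.\ to $\Ot(1)$ solves and $\Ot(1)$ stable problems with $T=\Ot((pd)^{1/3})$ and $1/\xi=\Ot(1)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:few}]
If $p\le\max\{4,\log n\}$, use Lemma~\ref{lem:moderate}. Otherwise use Lemma~\ref{lem:large}, noting that $d^{1/3-\theta}\le d^{2/(3p)}=O(1)$. Either way we face $\Ot(1)$ stable problems with $T=\Ot(p^{1/3}d^\theta)$, and both reductions take $\Ot(\nnz(\mA))$ time outside the solves. The first version of Lemma~\ref{lem:solver} gives Theorem~\ref{thm:main}. The second uses one matrix per stable problem and has $T^3=\Ot(pd)$, which gives Theorem~\ref{thm:few}.
\end{proof}

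\subsection{Centered triples}

For real $k\ge2$, which will end at $p/2$, define
\[ V_k(x,s)=\frac1k\sum_i\big(z_i(x)^2+s_i\big)^k,\quad f_k(x)=V_k(x,0),\quad\OPT_k=\min f_k,\quad\gap_k=f_k-\OPT_k. \]

\begin{definition}[Centered triple]\label{def:centered}
A triple $(x,s,y)\in\R^d\times\R^n_{>0}\times\R^n_{>0}$ is \emph{$(\delta,K)$-centered for $k$} if
\begin{enumerate}
\item[(C1)] $V_k(x,s)\le\OPT_k+K\delta$;
\item[(C2)] $\frac\delta d\mu_i(y)\le s_i$ for all $i$;
\item[(C3)] $\|x'-x''\|_y^2\le K\big(\delta+\gap_k(x')+\gap_k(x'')\big)$ for all $x',x''\in\R^d$.
\end{enumerate}
\end{definition}

A $(\delta,K)$-centered triple is also $(\delta/2,2K)$-centered. The definition is preserved when $(b,x,s,y,\delta)$ is rescaled to $(cb,cx,c^2s,c^{2k-2}y,c^{2k}\delta)$. The central fact is that the constant $K$ can be reset.

\begin{lemma}[Recentering]\label{lem:recenter}
Let $(x^0,s^0,y^0)$ be $(\delta,K)$-centered for $k$, with $K\ge8$. Let $V^0=V_k(x^0,s^0)$ and $\Lambda=\log(4nk(V^0+\delta)/\delta)$. Whp.\ we can compute a $(\delta,72)$-centered triple with $O(\Lambda)$ calls to Lemma~\ref{lem:lev} and $O(\Lambda)$ stable problems with $T=12K^{4/3}\Lambda(kd)^{1/3}$ and $\xi=1/(3K\Lambda)$.
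\end{lemma}

Until this lemma is proved, we rescale so that $V^0+\delta=1/k$. Then $s^0_i\le1$ and $\Lambda=\log(4n/\delta)\ge\max\{2,\log k\}$. The routine \textsc{Barrier} below is given in Lemma~\ref{lem:barrier}.

\begin{algorithm}[\textsc{Recenter}$(x^0,s^0,y^0,\delta)$]\label{alg:recenter}
Set $J\gets\lceil\Lambda\rceil$ and $w_i\gets d/n$ for all $i$.
\begin{enumerate}
\item For $j=1,\dots,J+1$: set $(x^{(j)},s^{(j)},y^{(j)})\gets\textsc{Barrier}(w)$, apply Lemma~\ref{lem:lev} to $y^{(j)}$ to get $\widehat w$, and set $w_i\gets d/n+\widehat w_i$ for all $i$.
\item Return $(\bar x,\bar s,3\bar y)$, where $(\bar x,\bar s)=\frac1J\sum_{j=2}^{J+1}(x^{(j)},s^{(j)})$ and $\bar y=\frac1J\sum_{j=1}^Jy^{(j)}$.
\end{enumerate}
\end{algorithm}

\subsection{A smoothed barrier}

Fix $w$ with $w_i\ge d/n$ and $\|w\|_1\le3d$. Let
\[ \beta_i=\delta w_i/d,\qquad\tau_i=s_i^0/(4K\Lambda). \]
Then $\beta_i\ge\delta/n$, $\sum_i\beta_i\le3\delta$, and $\tau_i\le1$. For a residual $t\in\R$, define $y_i>0$, $u_i$, and $s_i$ by
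\begin{equation}\label{eq:ydef}
u_i=y_i^{1/(k-1)},\qquad s_i=\frac{\beta_i}{y_i}+\tau_i\log\frac4{y_i},\qquad u_i-s_i=t^2.
\end{equation}
As a function of $y_i$, the difference $u_i-s_i$ increases from $-\infty$ to $\infty$ with positive derivative. So the solution is unique and smooth in $t$. The term $\beta_i/y_i$ comes from a logarithmic barrier and will restore (C2). The term with $\tau_i$ comes from an entropy regularizer and makes the curvature stable. Our loss for row $i$ is
\[ \psi_i(t)=u_i^k/k+\beta_i\log y_i+\tau_iy_i. \]

\begin{lemma}[Properties of the loss]\label{lem:loss}
For all $t\in\R$:
\begin{enumerate}
\item[(i)] $y_i\ge\delta/n$ and $y_is_i\le\beta_i+y_is_i^0/(4K)$;
\item[(ii)] $\psi_i'(t)=2ty_i$ and $0<\psi_i''(t)\le6\Lambda ky_i$;
\item[(iii)] $|(\log\psi_i'')'(t)|\le8\sqrt{\Lambda k/\tau_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $i$. If $y\le1$, then $\beta/y\le s\le u\le1$. Hence always $y\ge\min\{1,\beta\}\ge\delta/n$, and so $\log(4/y)\le\Lambda$. This proves (i).

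Let $\eta=u/(k-1)+\beta/y+\tau$. Differentiating in $y$ gives $y\frac d{dy}(u-s)=\eta=\frac{d\psi}{dy}$. Therefore, with primes denoting derivatives in $t$,
\[ (\log y)'=2t/\eta,\qquad\psi'=2ty,\qquad\psi''=2y(1+2t^2/\eta). \]
Using $(\log u)_+\le\log k+u/k$ and $\tau\le1$, we get
\[ t^2\le u+\tau k(\log u)_+\le2u+\Lambda k\tau\le\Lambda k\eta, \]
which proves (ii).

Since $k\ge2$, we have $|y\frac{d\eta}{dy}|=|u/(k-1)^2-\beta/y|\le\eta$, so $|(\log\eta)'|\le2|t|/\eta$. Hence
\[ |(\log\psi'')'|\le|(\log y)'|+\frac{4|t|}\eta+|(\log\eta)'|\le\frac{8|t|}\eta\le8\sqrt{\Lambda k/\eta}, \]
and (iii) follows from $\eta\ge\tau$.
\end{proof}

\begin{lemma}[\textsc{Barrier}]\label{lem:barrier}
One stable problem, with $T$ and $\xi$ as in Lemma~\ref{lem:recenter}, yields a triple $(x,s,y)$ that satisfies (C1) and (C3) with constant $24$, and has $\delta/n\le y_i\le4$ and $y_is_i\ge\delta w_i/d$ for all $i$.
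\end{lemma}
\begin{proof}
Let $m=y^0/K^2$ and $\phi_i(t)=\psi_i(t)+\frac{m_i}2(t-z_i(x^0))^2$. Thus $F(x)=G(x)+\frac12\|x-x^0\|^2$, where $G(x)=\sum_i\psi_i(z_i(x))$. To each $x$ we attach the vectors $u,s,y$ given by \eqref{eq:ydef} at $t=z_i(x)$.

\emph{A lower bound.} The convex function $u\mapsto u^k/k$ has derivative $y_i$ at $u_i=z_i(x)^2+s_i$. By Lemma~\ref{lem:loss}(ii),
\[ \sum_iy_i\big(z_i(x')^2-z_i(x)^2\big)=\ip{\nabla G(x)}{x'-x}+\|x'-x\|_y^2. \]
So for all $x'$ and all $s'\ge0$,
\begin{equation}\label{eq:key}
V_k(x',s')\ge V_k(x,s)+\ip{\nabla G(x)}{x'-x}+\|x'-x\|_y^2+\ip y{s'-s}.
\end{equation}

\emph{Good points.} Call $x$ \emph{good} if $x=x^0$ or $\|\nabla F(x)\|_*^2\le\delta$. For a good point,
\[ \ip{\nabla G(x)}{x^0-x}=\|x-x^0\|^2+\ip{\nabla F(x)}{x^0-x}\ge-\delta. \]
Apply \eqref{eq:key} with $(x',s')=(x^0,s^0)$, and bound $\ip ys$ by Lemma~\ref{lem:loss}(i). This gives
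\begin{equation}\label{eq:good1}
V_k(x,s)+\tfrac34\ip y{s^0}\le V^0+4\delta.
\end{equation}
The right side is at most $4/k$, so $u_i^k\le4$ and $y_i\le4$. It follows that $s_i\ge\beta_i/y_i>0$, and so $V_k(x,s)\ge\OPT_k$. Now \eqref{eq:good1} and (C1) give $\ip y{s^0}\le\frac43(K+4)\delta\le2K\delta$. With Lemma~\ref{lem:loss}(i), every good point therefore satisfies
\begin{equation}\label{eq:good2}
\delta/n\le y_i\le4,\qquad y_is_i\ge\beta_i,\qquad\ip y{s^0}\le2K\delta,\qquad\ip ys\le4\delta.
\end{equation}

\emph{The problem is stable.} Take
\[ \bar\mu_i=\frac{K^2d\,s_i^0}\delta,\qquad r^2=\frac\delta{576K^3\Lambda^2kd},\qquad\text{so that}\qquad\Gamma=T^3r^2=3K\Lambda\delta. \]
Promise (a) follows from (C2) and $\psi_i''>0$. For (b), we have $r^2\bar\mu_i=\tau_i/(144\Lambda k)$. By Lemma~\ref{lem:loss}(iii), $\log\psi_i''$ changes by at most $2/3<\log2$ over a distance $r\sqrt{\bar\mu_i}$.

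For (c), both $x^0$ and the minimizer of $F$ are good. Using \eqref{eq:good1}, \eqref{eq:good2}, and $\tau_i\le\frac34s_i^0$,
\[ F(x^0)\le V^0+4\delta+\sum_i\beta_i\log4,\qquad\min F\ge\OPT_k+\sum_i\beta_i\log(\delta/n). \]
The difference is at most $(K+4+3\Lambda)\delta\le\Gamma$.

For (d), apply Lemma~\ref{lem:loss}(ii) and \eqref{eq:good2} at $x^0$:
\[ \sum_i\bar\mu_i\psi_i''(z_i(x^0))\le\frac{K^2d}\delta\cdot6\Lambda k\cdot\ip y{s^0}\le12K^3\Lambda kd\le T^3. \]

\emph{The output.} Since $\xi\Gamma=\delta$, Lemma~\ref{lem:solver} returns a good point $x$ with $\|g\|_*^2\le\delta$, where $g=\nabla F(x)$. We output it with its $s$ and $y$. By \eqref{eq:good2}, only (C1) and (C3) remain to be shown.

Write $\nabla G(x)=\mM\zeta$ with $\zeta=x^0-x+\mM^{-1}g$. For any $x'$,
\[ \ip{\nabla G(x)}{x'-x}\ge-\tfrac14\|x'-x-\zeta\|^2=-\tfrac14\|x'-x^0-\mM^{-1}g\|^2\ge-\tfrac12\|x'-x^0\|^2-\tfrac12\delta. \]
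By (C1) and (C3) for the input triple, $\|x'-x^0\|^2\le\frac1K(\delta+K\delta+\gap_k(x'))\le2\delta+\gap_k(x')$. Insert these bounds and $\ip ys\le4\delta$ into \eqref{eq:key} with $s'=0$:
\[ \big(V_k(x,s)-\OPT_k\big)+\|x'-x\|_y^2\le6\delta+\tfrac32\gap_k(x'). \]
Both terms on the left are nonnegative. Taking $x'$ optimal gives (C1). The bound $\|x'-x''\|_y^2\le2\|x'-x\|_y^2+2\|x''-x\|_y^2$ gives (C3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recenter}]
Every $w$ in Algorithm~\ref{alg:recenter} has $w_i\ge d/n$ and $\|w\|_1\le3d$, so Lemma~\ref{lem:barrier} applies. The function $V_k$ is jointly convex for $s\ge0$, so $(\bar x,\bar s)$ satisfies (C1) with constant $24$. Condition (C3) is linear in $y$, so $3\bar y$ satisfies it with constant $72$.

For (C2), the choice of $w$ and Lemma~\ref{lem:barrier} give
\[ \frac\delta d\,\mu_i(y^{(j)})\le\frac{y_i^{(j+1)}}{y_i^{(j)}}\,s_i^{(j+1)}\qquad(1\le j\le J). \]
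The product of the ratios telescopes to $y_i^{(J+1)}/y_i^{(1)}\le4n/\delta\le\ee^J$. By concavity of $1/\mu_i$ and the AM--GM inequality,
\[ \frac\delta d\,\mu_i(\bar y)\le\prod_{j=1}^J\Big(\frac\delta d\,\mu_i(y^{(j)})\Big)^{1/J}\le\ee\prod_{j=1}^J\big(s_i^{(j+1)}\big)^{1/J}\le\ee\,\bar s_i. \]
Since $\mu_i(3\bar y)=\mu_i(\bar y)/3$, condition (C2) follows.
\end{proof}

\subsection{Raising the exponent}

A \emph{round} halves $\delta$ and then applies Lemma~\ref{lem:recenter}. Starting from least squares with $k=p/2$ could take $p\log n$ rounds, so we raise $k$ gradually. Call a $(\delta,72)$-centered triple \emph{tight} if $V=V_k(x,s)$ satisfies
\[ V\le2\OPT_k,\qquad V/576\le\delta\le V/144. \]

\begin{lemma}[Tightening]\label{lem:tight}
A $(\delta,O(1))$-centered triple with $\delta\ge\OPT_k$ can be made tight in $O(1+\log(\delta/\OPT_k))$ rounds.
\end{lemma}
\begin{proof}
Run rounds until one ends with $144\delta\le V$. This happens at the latest when $144\delta\le\OPT_k$. Then (C1) gives $V\le\OPT_k+V/2$. If this was the first round, then $\delta\ge\OPT_k/2$. Otherwise the previous round failed the test, so $288\delta>\OPT_k$. In both cases $\delta\ge V/576$.
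\end{proof}

\begin{lemma}[Changing $k$]\label{lem:switch}
Let $(x,s,y)$ be tight for $k$, scaled so that $V_k(x,s)=1/k$, and let $k<k'\le k(1+1/\log n)$. Then $(x,s,576y)$ is $(\delta',O(1))$-centered for $k'$ with $\delta'=1/k$, and $\OPT_{k'}\le\delta'=O(\OPT_{k'})$.
\end{lemma}
\begin{proof}
Every $z_i(x)^2+s_i$ is at most $1$, so $\OPT_{k'}\le V_{k'}(x,s)\le\delta'$. This gives (C1). Condition (C2) follows from $\delta'\le576\delta$.

Fix $x'$ and write $S_j=\sum_i|z_i(x')|^{2j}$. By H\"older's inequality, $S_k\le n^{1-k/k'}S_{k'}^{k/k'}\le\ee S_{k'}^{k/k'}$. Since $k'\le2k$,
\[ \gap_k(x')\le\frac\ee k(1+S_{k'})\le\ee\delta'+2\ee f_{k'}(x')\le3\ee\big(\delta'+\gap_{k'}(x')\big). \]
Together with $\delta\le\delta'$, this gives (C3) with an absolute constant. Finally, $S_k\ge k\OPT_k\ge1/2$ implies $S_{k'}\ge(2\ee)^{-2}$. As $x'$ was arbitrary, $\OPT_{k'}=\Omega(\delta')$.
\end{proof}

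\begin{proof}[Proof of Lemma~\ref{lem:large}]
Start with $k=2$. Let $x$ be the least squares solution and $\delta=f_2(x)$, so that $\OPT_2\le\delta\le n\OPT_2$. Take $w$ from Lemma~\ref{lem:lewis} with exponent $4$, and set $s=y=(\delta w/d)^{1/2}$. Then (C2) holds and $\|s\|_2^2\le2\delta$. Also $V_2(x,s)\le\|z(x)\|_4^4+\|s\|_2^2\le4\delta$, and
\[ \|x'-x''\|_y^2\le\tfrac12\|s\|_2^2+\tfrac12\|\mA(x'-x'')\|_4^4\le\delta+8f_2(x')+8f_2(x''). \]
So the triple is $(\delta,17)$-centered, and $O(\log n)$ rounds make it tight.

Next, alternate Lemmas~\ref{lem:switch} and~\ref{lem:tight} until we have a tight triple for $k=p/2$. There are $O(\log n\log p)$ values of $k$, and each takes $O(1)$ rounds. At this point $72\delta\le\OPT_k$. After $\lceil\log_2(1/\eps)\rceil$ more rounds, (C1) gives $f_k(x)\le(1+\eps)\OPT_k$, so $x$ is $\eps$-accurate.

Each round ends with constant $72$, so every call to Lemma~\ref{lem:recenter} has $K=O(1)$. Every call also has $\delta=\Omega(\eps\OPT_k)$. By (C1), $V^0/\delta=O(1/\eps)$, so $\Lambda=O(\log(np/\eps))$. The stated bounds follow.
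\end{proof}

{\small
\begin{thebibliography}{CJJJLST20}
\bibitem[AJK24]{AJK24} D. Adil, S. Jiang, R. Kyng. Acceleration meets inverse maintenance: faster $\ell_\infty$-regression. arXiv:2409.20030.
\bibitem[AKPS19]{AKPS19} D. Adil, R. Kyng, R. Peng, S. Sachdeva. Iterative refinement for $\ell_p$-norm regression. SODA 2019.
\bibitem[AKPS24]{AKPS24} D. Adil, R. Kyng, R. Peng, S. Sachdeva. Fast algorithms for $\ell_p$-regression. J. ACM, 2024.
\bibitem[AS20]{AS20} D. Adil, S. Sachdeva. Faster $p$-norm minimizing flows, via smoothed $q$-norm problems. SODA 2020.
\bibitem[BCLL18]{BCLL18} S. Bubeck, M. B. Cohen, Y. T. Lee, Y. Li. An homotopy method for $\ell_p$ regression provably beyond self-concordance and in input-sparsity time. STOC 2018.
\bibitem[CCLY19]{CCLY19} M. B. Cohen, B. Cousins, Y. T. Lee, X. Yang. A near-optimal algorithm for approximating the John ellipsoid. COLT 2019.
\bibitem[CHJJS22]{CHJJS22} Y. Carmon, D. Hausler, A. Jambulapati, Y. Jin, A. Sidford. Optimal and adaptive Monteiro-Svaiter acceleration. NeurIPS 2022.
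\bibitem[CJJJLST20]{CJJJLST20} Y. Carmon, A. Jambulapati, Q. Jiang, Y. Jin, Y. T. Lee, A. Sidford, K. Tian. Acceleration with a ball optimization oracle. NeurIPS 2020.
\bibitem[CKMST11]{CKMST11} P. Christiano, J. Kelner, A. Madry, D. Spielman, S.-H. Teng. Electrical flows, Laplacian systems, and faster approximation of maximum flow in undirected graphs. STOC 2011.
\bibitem[CMMP13]{CMMP13} H. H. Chin, A. Madry, G. Miller, R. Peng. Runtime guarantees for regression problems. ITCS 2013.
\bibitem[ENV25a]{ENV25a} A. Ene, T. D. Nguyen, A. Vladu. Improved $\ell_p$ regression via iteratively reweighted least squares. arXiv:2510.01729.
\bibitem[ENV25b]{ENV25b} A. Ene, T. D. Nguyen, A. Vladu. Quasi-self-concordant optimization with Lewis weights. arXiv:2510.22088.
\bibitem[EV19]{EV19} A. Ene, A. Vladu. Improved convergence for $\ell_\infty$ and $\ell_1$ regression via iteratively reweighted least squares. ICML 2019.
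\bibitem[JLS22]{JLS22} A. Jambulapati, Y. P. Liu, A. Sidford. Improved iteration complexities for overconstrained $p$-norm regression. STOC 2022. arXiv:2111.01848.
\bibitem[KOS26a]{KOS26a} I. Karmarkar, L. O'Carroll, A. Sidford. Solving matrix games with near-optimal matvec complexity. arXiv:2601.02347.
\bibitem[KOS26b]{KOS26b} I. Karmarkar, L. O'Carroll, A. Sidford. Fast, parallel, query-efficient binary classification. arXiv:2607.04062.
\bibitem[LS15]{LS15} Y. T. Lee, A. Sidford. Efficient inverse maintenance and faster algorithms for linear programming. FOCS 2015.
\bibitem[LS19]{LS19} Y. T. Lee, A. Sidford. Solving linear programs with $\sqrt{\mathrm{rank}}$ linear system solves. arXiv:1910.08033.
\bibitem[MP26]{MP26} N. S. Manoj, K. K. Patel. Distributionally robust linear regression with block Lewis weights. arXiv:2607.00252.
\bibitem[MS13]{MS13} R. Monteiro, B. Svaiter. An accelerated hybrid proximal extragradient method for convex optimization and its implications to second-order methods. SIAM J. Optim., 2013.
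\bibitem[NN94]{NN94} Y. Nesterov, A. Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\bibitem[SS11]{SS11} D. Spielman, N. Srivastava. Graph sparsification by effective resistances. SIAM J. Comput., 2011.
\bibitem[Tro12]{Tro12} J. Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math., 2012.
\bibitem[Vai96]{Vai96} P. Vaidya. A new algorithm for minimizing convex functions over convex sets. Math. Program., 1996.
\bibitem[Woo14]{Woo14} D. Woodruff. Sketching as a tool for numerical linear algebra. Found. Trends Theor. Comput. Sci., 2014.
\end{thebibliography}}

\appendix

\section{A Scalar Inequality}\label{sec:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Let $B$ be the left side. Convexity of $v\mapsto v^{p/2}$ gives $|s|^p\ge|t|^p+\frac p2|t|^{p-2}(s^2-t^2)$, that is, $B\ge\frac p2|t|^{p-2}(s-t)^2$. This settles the case $|t|\ge|s|$. Otherwise scale so that $s=1$ and $|t|<1$. If $t\ge0$, Taylor's formula gives
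\[ B=p(p-1)(1-t)^2\int_0^1v(1-v+vt)^{p-2}\,dv\ge p(p-1)(1-t)^2\int_0^1v(1-v)^{p-2}\,dv=(1-t)^2. \]
If $t<0$, then $B=1-|t|^p+p|t|^{p-1}(1+|t|)\ge1\ge(1-t)^2/4$.
\end{proof}

\section{Application to $\ell_\infty$ Regression}\label{sec:linf}

\begin{proof}[Proof of Theorem~\ref{thm:linf}]
Apply Theorem~\ref{thm:main} with $p=3\eps^{-1}\log n$ and accuracy $\eps/3$. It uses $\Ot((d/\eps)^{1/3})$ solves. For every $x'$, the output $x$ satisfies
\[ \|z(x)\|_\infty\le\|z(x)\|_p\le(1+\eps/3)\,n^{1/p}\|z(x')\|_\infty\le\ee^{2\eps/3}\|z(x')\|_\infty\le(1+\eps)\|z(x')\|_\infty.\qedhere \]
\end{proof}

\end{document}
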